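\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mconjecture}[mtheorem]{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
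\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Exponential-algebraic closedness for analytic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Zariski dense analytic subgroup of a complex semiabelian variety meets every generating subvariety transverse to it in a Zariski dense set. This settles the linear case of the Exponential-Algebraic Closedness conjecture for all semiabelian varieties, and gives an inversion theorem for integrals of logarithmic forms.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the intersections of algebraic subvarieties of a complex semiabelian variety $G$ with the subgroups $\exp L$, where $L$ is a complex subspace of the Lie algebra $\fg$. The first example is $G=(\C^*)^2$ and $L=\C\cdot(1,\lambda)$ with $\lambda$ irrational. The equation
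$$1+e^{z}+e^{\lambda z}=0$$
has infinitely many solutions, for one of two reasons. If $\lambda$ is real, then $\exp L$ keeps returning to a compact part of the line $1+u+v=0$. If it is not, then the solutions go off to infinity, where the line is asymptotic to cosets of subtori.

When $G$ has both a toric and an abelian part, something else can happen. Let $E=\C^*/q^{\Z}$ with $0<|q|<1$. The graph of the quotient map $\C^*\to E$ is a Zariski dense analytic subgroup of $\C^*\times E$. It is transverse to the curve $\{1\}\times E$, yet meets it in only one point. Our first theorem shows that such behaviour is confined to subvarieties of proper cosets.

We write $G$ additively and identify its tangent spaces with $\fg$. An irreducible locally closed subvariety $W$ \emph{generates} $G$ if it lies in no coset of a proper algebraic subgroup. It is \emph{transverse} to $L$ if $T_xW+L=\fg$ at some smooth point $x$.

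\begin{mtheorem}\label{thm:main}
Let $G$ be a complex semiabelian variety, $L\subseteq\fg$ a complex subspace, and $\Gamma\subseteq G$ a Zariski dense subgroup containing $\exp L$. Let $W\subseteq G$ be an irreducible locally closed subvariety which generates $G$ and is transverse to $L$. Then $W\cap(a+\Gamma)$ is Zariski dense in $W$ for every $a\in G$.
\end{mtheorem}

There is no assumption on the toric rank, on the extension class of $G$, or on the position of $L$ relative to the periods.

Our main application is to the solvability of exponential equations. An irreducible variety $V\subseteq\fg\times G$ is \emph{free} if, for every proper algebraic subgroup $C$ with Lie algebra $\fc$, its first projection lies in no translate of $\fc$ and its second lies in no translate of $C$. It is \emph{rotund} if, for every $C$, its image in $\fg/\fc\times G/C$ has dimension at least $\dim G/C$.

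\begin{mtheorem}\label{thm:eac}
Let $G$ be a complex semiabelian variety, $L\subseteq\fg$ an affine subspace and $W\subseteq G$ an irreducible subvariety. If $L\times W$ is free and rotund, then it meets the graph of $\exp$. Moreover, $W\cap\exp L$ is Zariski dense in $W$.
\end{mtheorem}

In Subsection~\ref{sec:sharp} we decide exactly when density holds for transverse subvarieties that do not generate $G$. In Subsection~\ref{sec:integrals} we deduce the following relative of Jacobi's inversion theorem. A \emph{logarithmic form} on a smooth variety is a one-form with at most logarithmic poles on a normal crossing compactification. Such forms are closed.

\begin{mtheorem}\label{thm:integrals}
Let $X$ be a smooth connected quasi-projective variety, $x_0\in X$, and let $\omega_1,\dots,\omega_k$ be logarithmic forms with $\omega_1\wedge\dots\wedge\omega_k\neq0$. The following are equivalent.
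\begin{itemize}
\item[(a)] For every $a\in\C^k$, the end points of the paths $\sigma$ from $x_0$ with $\big(\int_\sigma\omega_1,\dots,\int_\sigma\omega_k\big)=a$ are Zariski dense in $X$.
\item[(b)] No non-constant morphism from $X$ to a semiabelian variety pulls back all invariant one-forms into the span of the $\omega_j$.
\end{itemize}
\end{mtheorem}

Theorem~\ref{thm:eac} is the linear case, also called the case of raising to powers, of the Exponential-Algebraic Closedness conjecture. The conjecture is due to Zilber \cite{Zil05} for tori, and its semiabelian version comes from the work of Bays and Kirby \cite{BK}; see also \cite{AKM}.

\begin{mconjecture}\label{conj}
For every complex semiabelian variety $G$, every free and rotund variety $V\subseteq\fg\times G$ meets the graph of $\exp$.
\end{mconjecture}

The principal earlier results are these.
\begin{itemize}
\item[(a)] Varieties dominating $\fg$ were treated by Brownawell and Masser \cite{BM} for tori, and by Aslanyan, Kirby and Mantova \cite{AKM} for abelian varieties.
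\item[(b)] Mantova and Masser \cite{MM} treated tori when the projection of $V$ to $\fg$ is a curve.
\item[(c)] For $V=L\times W$ in a torus, Zilber \cite{Zil02} gave a conditional proof for real $L$. Gallinaro \cite{Gal23} gave an unconditional proof for all $L$, using amoebas and tropical geometry.
\item[(d)] For $V=L\times W$ in an abelian variety, Gallinaro \cite{Gal24} gave a proof by homological methods.
\end{itemize}

Let us add some comments on the method and its limits.
\begin{itemize}
\item[(a)] Items (c) and (d) are the closest to this work. From \cite{Gal23} we take the idea of replacing $W$ by a tropical limit, that is, a limit of its translates, and lifting transverse intersections from the limit back to $W$. Proposition~\ref{prop:haar} is a non-compact counterpart of the homological argument in \cite{Gal24}, where definable Hausdorff limits also appear.
\item[(b)] The new difficulty is that a limit of a generating variety may look like $\{1\}\times E$ above. We deal with this by passing to the limit in stages. Whenever the limit ceases to generate, we first solve exactly the equations that cannot be solved by recurrence. The order of the stages comes from a filtration of $G$ maximising a sum of dimensions. Similar optimal weights are used to compute degrees of determinants; see \cite{Hir}.
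\item[(c)] We do not prove Conjecture~\ref{conj} for varieties of other shapes.
\end{itemize}

Sections~\ref{sec:prelim} and~\ref{sec:definable} collect what we need about semiabelian varieties and o-minimality. Sections~\ref{sec:measures} and~\ref{sec:graded} develop our two tools, a transverse measure and the filtration. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:eac} and~\ref{thm:integrals} in Section~\ref{sec:apps}.

\section{Preliminaries on Semiabelian Varieties}\label{sec:prelim}

From now on algebraic subgroups are connected unless stated otherwise. There are countably many of them, and we denote their Lie algebras by the corresponding gothic letters. We write $W_C$ for the Zariski closure of the image of $W$ in $G/C$. For a connected set $X$, the \emph{group generated by $X$} is the smallest algebraic subgroup with a coset containing $X$. We fix a Hermitian norm on $\fg$, and $U[R]$ denotes the open ball of radius $R$ in a subspace $U$.

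\subsection{The Logarithm Map}
Let $T\simeq(\C^*)^r$ be the maximal torus of $G$ and $K$ its maximal compact subgroup, so that $\fk$ is the real span of the periods. Put $\fm=\fk\cap\ii\fk$ and $\fn=\ii(\fk\cap\ft)$. Then
$$\fg=\ft\oplus\fm=\fn\oplus\fk,\qquad \ft=\fn\oplus\ii\fn,\qquad G=\exp\fn\times K.$$
We write $\Log$ for both projections $\fg\to\fn$ and $G\to\fn$. Holomorphic homomorphisms preserve $\fk$ and $\fm$. Algebraic ones also preserve $\ft$ and $\fn$, and so the decompositions are compatible with algebraic subgroups and quotients. We write $\ft(C)$ and $\fm(C)$ for the two summands of $\fc$.

For a real subspace $N\subseteq\fn$ put $N_\C=N\oplus\ii N$. The projection to $\ft$ of a complex subspace $L$ lies in $(\Log L)_\C$.

\begin{definition}
A complex subspace $L$ is \emph{split} if $L=(L\cap\ft)\oplus(L\cap\fm)$. It is \emph{real} if it is split and $L\cap\ft=(\Log L)_\C$.
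\end{definition}

Both properties pass to images under an algebraic homomorphism $\pi$. For real $L$, the kernel of $\Log$ on $\pi(L)$ is $\pi(L\cap\fk)$.

\begin{lemma}\label{lem:real}
Let $L$ be real.
\begin{itemize}
\item[(a)] If $\exp(L\cap\fk)$ is closed, then $\exp L$ is an algebraic subgroup.
\item[(b)] Let $\fh\supseteq L$ be a complex subspace with $\exp\fh$ Zariski dense, and suppose that $L\cap\fk\subseteq\Lie H_0\subseteq\fh$ for a compact subgroup $H_0$. If $C$ is an algebraic subgroup with $\fh\subseteq L+\fc$, then $L+\fc=\fg$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The spaces $L\cap\fk$ and $\ii\fn$ are spanned by periods, and hence so is their intersection. Thus $\exp(L\cap\ft)$ is a subtorus. Modulo this subtorus $\exp L$ is a compact complex subgroup, which is algebraic by Chow's theorem.

(b) Let $\pi$ be the projection to $G/C$. Then $\pi(L)=\pi(\fh)$ is real. The kernel of $\Log$ on it is $\pi(L\cap\fk)$ and contains $\pi(\Lie H_0)$, so it equals $\pi(\Lie H_0)$. By (a), $\exp\pi(L)$ is algebraic. It is also Zariski dense.
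\end{proof}

\subsection{Ax's Theorem}
We use \cite[Theorem 1]{Ax} in the following form.

\begin{theorem}[Ax]\label{thm:ax}
Let $X\subseteq G$ be a connected locally closed complex submanifold whose tangent spaces lie in a complex subspace $\fh$. Let $Z$ be its Zariski closure and $C$ the group it generates. Then
$$\dim Z\geq\dim X+\dim(\fc+\fh)/\fh.$$
\end{theorem}

\begin{corollary}\label{cor:ax}
In this situation:
\begin{itemize}
\item[(a)] $T_xZ+\fh=\fc+\fh$ for $x$ in a dense Zariski open subset of $Z$;
\item[(b)] if $C=G$ and $\dim X=\dim Z-\codim\fh$, then the tangent spaces of $X$ span $\fh$.
\end{itemize}
\end{corollary}

\begin{proof}
The spaces $T_xZ\cap\fh$ define a foliation on a dense Zariski open subset of $Z$. Some local leaf contains an open part of $X$, and is therefore Zariski dense. Applying the theorem to this leaf gives (a). For (b), apply the theorem with the span in place of $\fh$.
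\end{proof}

A smooth point $x$ of an irreducible variety $W$ is \emph{general} if $\dim(T_xW\cap\fc)=\dim W-\dim W_C$ for every algebraic subgroup $C$. The other points form a countable union of proper subvarieties. For subspaces $V,L\subseteq\fg$ put
$$\delta(V,L;C)=\dim(V\cap\fc)+\dim(L\cap\fc)-\dim\fc .$$
The next lemma is essentially due to Kirby \cite{Kir}; see also \cite{Gal24}.

\begin{lemma}\label{lem:rotund}
The variety $W$ is transverse to $L$ if and only if $L\times W$ is rotund. When $\dim W=\codim L$, this says that $\delta(T_xW,L;C)\leq0$ for general $x$ and all $C$.
\end{lemma}

\begin{proof}
Transversality passes to quotients, so it implies rotundity. Conversely, let $X$ be a local leaf of the foliation $TW\cap L$ through a general point at which it has minimal rank. Let $Z$ and $C$ be as above. Choose $x\in X$ which is general in $W$ and satisfies Corollary~\ref{cor:ax}(a) for $\fh=L$, and put $V=T_xW$. Then
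$$V\cap L\subseteq\fc=(V\cap\fc)+(L\cap\fc).$$
Hence the images of $V$ and $L$ in $\fg/\fc$ meet in $0$. By rotundity they span $\fg/\fc$, and so $V+L=\fg$.
\end{proof}

We shall also use the following observation.
\begin{equation}\label{eq:open}
\parbox{0.85\textwidth}{Let $\Gamma\supseteq\exp L$ be a subgroup. If a submanifold $X$ is transverse to $L$ at a point of the Euclidean closure of $\Gamma$, then $X$ meets $\Gamma$.}
\end{equation}
Indeed, $X+\exp L$ is a neighbourhood of that point.

\subsection{Limits of Translates}
Degrees are measured in a fixed equivariant projective compactification of $G$, and are invariant under translation. A sequence of subvarieties of pure dimension $k$ and bounded degree has a subsequence converging in the Chow variety of the compactification. It then converges on $G$ both as a sequence of currents and as a sequence of sets.

\begin{lemma}\label{lem:stab}
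Let $x_\nu\to\infty$ in $G$, and suppose that $Z_j-x_\nu$ converges in the Chow variety for $j=1,\dots,q$. Then the limits are invariant under a common algebraic subgroup of positive dimension.
\end{lemma}

\begin{proof}
The tuple of limits lies in the closure of the $G$-orbit of $(Z_1,\dots,Z_q)$. If its stabiliser were finite, the two orbits would coincide for dimension reasons. The orbit map would then be proper onto the orbit, and $x_\nu$ would be bounded.
\end{proof}

We recall two facts on closed analytic subsets $X_\nu$ of pure dimension $e$ in a complex manifold; see \cite{Chi}. By Bishop's theorem, if their volumes are locally uniformly bounded, then a subsequence converges to an analytic set $X_\infty$ of pure dimension $e$, possibly empty. Secondly, if $F$ is a holomorphic map to $\C^e$ and $x$ is an isolated zero of $F$ on $X_\infty$, then $x$ is a limit of zeros of $F$ on the $X_\nu$. We call this \emph{persistence of intersections}.

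\section{Definable Families}\label{sec:definable}

\emph{Definable} means definable in the real field with restricted analytic functions and all real powers. This structure is o-minimal and polynomially bounded \cite{Mil}. Algebraic families of subvarieties, the restrictions of $\exp$ to balls, and the decomposition $G\simeq\R_{>0}^r\times K$ are definable. So is $\exp N$ for every real subspace $N\subseteq\fn$. The coordinates of $\Log$ are not definable, but their exponentials are.

Besides definable choice and $C^1$ cell decomposition \cite{vdD}, we use the following facts. The constants depend only on the definable family concerned.
\begin{itemize}
\item[(O1)] The fibres of the members of a family of maps have a bounded number of isolated points. The $k$-dimensional members of a family of sets have bounded $k$-volume in a fixed ball.
\item[(O2)] A member $D$ of a family of subsets of a fixed ball in $\R^e$ contains a ball of radius $c\vol(D)$. This holds because the $\rho$-neighbourhood of $\partial D$ has volume $O(\rho)$; see \cite{YC}.
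\item[(O3)] A Hausdorff limit of members of a family is definable \cite{LS}.
\item[(O4)] A definable closed analytic subset of a complex algebraic variety is algebraic \cite{PS}.
\end{itemize}

\begin{lemma}\label{lem:select}
Let $s_\nu:D_\nu\to G\times[-R,R]^q$ be members of a definable family. Suppose that the $D_\nu$ lie in a fixed ball of $\R^e$ and have volumes bounded away from zero. After passing to a subsequence, there is a ball contained in all $D_\nu$ on which the $s_\nu$ are $C^1$, with derivatives uniformly bounded for the invariant metric.
\end{lemma}

\begin{proof}
Embed $K\times[-R,R]^q$ analytically in a compact box with positive coordinates. Then $s_\nu$ is a tuple of positive definable functions. By (O2), it is enough to show that, for $g$ in a definable family of positive functions, the volume of $\{|\partial_j\log g|>M\}$ tends to $0$ uniformly as $M\to\infty$.

Suppose that it does not. By Fubini's theorem and o-minimality there is $c>0$ with the following property. For every $M$, some member $g$ is $C^1$ and satisfies $|\partial_j\log g|>M$ along a segment of length $c$ parallel to the $j$-th axis. Choose the member and the segment definably in $M$. The ratio of the larger to the smaller of the two end values of $g$ is then a definable function of $M$, and it is at least $e^{cM}$. This contradicts polynomial boundedness.
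\end{proof}

\section{Transverse Measures}\label{sec:measures}

Let $L$ have codimension $k$, and let $\Omega$ be the wedge product of a basis of the invariant holomorphic one-forms vanishing on $L$. For a closed subvariety $Z$ of pure dimension $k$, let $\mu_Z$ be the measure on $Z$ given by $|\Omega|^2=\ii^{k^2}\Omega\wedge\bar\Omega$. It is non-zero exactly when some component of $Z$ is transverse to $L$.

Fix a complex complement $P$ of $L$. Define the box and its shadow
\begin{align*}
O_R(x)&=x+\exp(P[R]+L[R]),\\
\Pi_R(Z,x)&=\{v\in P[R]:\ x+\exp(v+l)\in Z\text{ for some }l\in L[R]\}.
\end{align*}
By (O1) and the area formula, $\mu_Z(O_R(x))$ and $\vol\Pi_R(Z,x)$ are comparable, with constants depending only on $R$ and $\deg Z$.

\subsection{Real Subspaces}
In this subsection $L$ is real, $N=\Log L$, and $H$ is the Euclidean closure of $\exp L$. Thus $H=\exp N\times H_0$, where $H_0$ is the closure of $\exp(L\cap\fk)$.

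\begin{proposition}\label{prop:haar}
Fix a Haar measure on $G/H$. The image of $\mu_Z$ in $G/H$ is a finite multiple $m(Z)$ of it, and $m$ takes finitely many values on varieties of bounded degree.
\end{proposition}

\begin{proof}
Let $\psi\geq0$ be a smooth compactly supported function on $G/H$, viewed on $G$. The form $\psi|\Omega|^2$ is closed, since it comes locally from $\fg/L$. Its support lies in $\exp N+\exp\fg[R]$ for some $R$.

Let $y_j$ be real linear coordinates on $\fg/N$, and let $\xi_j$ be the coordinates of $\Log$. By (O1) and the area formula, a product of $2k$ of the forms $dy_j$ has bounded absolute integral over $Z\cap\operatorname{supp}\psi$. If one factor is replaced by some $d\xi_j$, the absolute integral over the part where $|\Log|\leq2\rho$ is $O(\rho)$. Both bounds are uniform in bounded degree. The first gives $\int\psi\,d\mu_Z=O(1)$. The imaginary part of $\partial\xi_j$ vanishes on $N$, so the second gives
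\begin{equation}\label{eq:shell}
\int_{Z\cap\{|\Log|\leq2\rho\}}\psi\,|\partial\xi_j\wedge\iota_u\Omega|^2=O(\rho)
\end{equation}
for every bounded $\fg$-valued function $u$.

Now let $Z_t$, for $0\leq t\leq1$, be varieties of bounded degree, parametrised by a smooth proper homotopy whose velocity $u$ is bounded. Put $\chi_\rho=\chi(\Log/\rho)$, where $\chi$ is smooth, equals $1$ on $\fn[1]$ and vanishes outside $\fn[2]$. By Cartan's formula and Stokes' theorem,
$$\frac{d}{dt}\int_{Z_t}\chi_\rho\psi|\Omega|^2=\int_{Z_t}\iota_u\big(d\chi_\rho\wedge\psi|\Omega|^2\big).$$
On the complex variety $Z_t$ the integrand is a combination of $d\chi_\rho(u)\,\psi|\Omega|^2$, of $\psi\,\partial\chi_\rho\wedge\iota_u\Omega\wedge\bar\Omega$, and of the conjugate of the latter. By \eqref{eq:shell} and the Cauchy--Schwarz inequality, the integral is $O(\rho^{-1/2})$. Hence $\int\psi\,d\mu_{Z_t}$ is independent of $t$.

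Applied to the translates $Z+\exp(tu)$, this shows that the image of $\mu_Z$ is an invariant Radon measure. For the last assertion we may assume $Z$ irreducible. By resolution of singularities and Noetherian induction, the irreducible varieties of bounded degree form finitely many families with the following properties. The base is smooth and connected, and the closures of the members have a simultaneous smooth projective resolution on which the boundary of $G$ pulls back to a relative normal crossing divisor. By a partition of unity, a path in the base lifts to the flow of a smooth section of the logarithmic tangent bundle. Invariant one-forms of $G$ pull back to logarithmic forms, so this flow has bounded velocity in $G$. Therefore $m$ is constant on each family.
\end{proof}

For real subspaces we can now find intersections, even when $W$ does not generate $G$.

\begin{proposition}\label{prop:realcase}
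Let $L$ be real with $\exp L$ Zariski dense. Let $W\neq\varnothing$ be a smooth locally closed subvariety with $T_xW\oplus L=\fg$ at all points. Then $W\cap\exp L\neq\varnothing$.
\end{proposition}

\begin{proof}
Write $\Lie H=L\oplus\fp$ and $\fg=\Lie H\oplus\fq$ with real subspaces $\fp$ and $\fq$, and let $\fh$ be the complex span of $\Lie H$. Put $L_0=L\cap\fk$, and choose $R$ with $H=\exp(N+L_0[R]+\fp[R])$. For small $q\in\fq$ consider the definable set
$$D_q=\{p\in\fp[R]:\ \exp(\xi+l+p+q)\in W\text{ for some }\xi\in N,\ l\in L_0[R]\}.$$
By Proposition~\ref{prop:haar} and (O1), the average of $\vol D_q$ over $\fq[\eta]$ stays bounded away from zero as $\eta\to0$. So there are $q_\nu\to0$ with $\vol D_{q_\nu}\geq c>0$.

Choose $\exp\xi$ and $l$ as definable functions of $(p,q)$, and apply Lemma~\ref{lem:select}. We obtain a ball $D\subseteq\fp$ on which $\xi$ and $l$ are uniformly Lipschitz for $q=q_\nu$. Let $x_\nu\in\exp N$ be the value of $\exp\xi$ at the centre. Along a subsequence, $\overline W-x_\nu$ and $(\overline W\setminus W)-x_\nu$ converge to varieties $W_\infty$ and $Y_\infty$, with $\dim Y_\infty<k$. By the Arzel\`a--Ascoli theorem we also obtain a map
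$$s:D\longrightarrow W_\infty\cap H,\qquad s(p)=\exp(p+l(p)),$$
with $l:D\to L$ Lipschitz.

Let $Z\subseteq W_\infty$ be an irreducible variety of least dimension containing the image of some ball, and replace $D$ by that ball. By minimality, we can shrink $D$ so that $s(D)$ avoids any given proper subvariety of $Z$, and $s(D)$ remains Zariski dense. We may thus assume that $s(D)$ lies in the regular part of the foliation $TZ\cap\fh$. As $s$ is tangent to this foliation almost everywhere, $s(D)$ lies in a leaf. Let $C$ be the group generated by $Z$. By Corollary~\ref{cor:ax}(a) we may assume that $TZ+\fh=\fc+\fh$ along $s(D)$.

At a point where $s$ is differentiable we have $\fp\subseteq TZ+L$, and hence $\fh\subseteq TZ+L\subseteq\fc+L$. Lemma~\ref{lem:real}(b) gives $\fc+L=\fg$, so that
$$TZ+L=TZ+\fh=\fc+\fh=\fg.$$
Thus $Z$ is a component of $W_\infty$ transverse to $L$. Shrinking $D$ once more, we find in $H$ a smooth point of $W_\infty\setminus Y_\infty$ at which $W_\infty$ is transverse to $L$. By \eqref{eq:open} there is such a point in $\exp L$. By persistence of intersections, $W-x_\nu$ meets $\exp L$ for large $\nu$. Since $x_\nu\in\exp L$, so does $W$.
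\end{proof}

\subsection{Split Subspaces}
The next proposition says that a definite amount of mass survives in some limit of translates, however badly the varieties degenerate.

\begin{proposition}\label{prop:mass}
Let $L$ be split, let $N\subseteq\fn$ be a subspace containing $\Log L$, and let $d\geq1$. There are $R,c>0$ such that every $Z$ with $\deg Z\leq d$ and $\mu_Z\neq0$ satisfies
$$\mu_Z(O_R(x))\geq c\quad\text{for some }x\in\exp N.$$
If $L\cap\ft\neq N_\C$, then the set of such $x$ is unbounded.
\end{proposition}

\begin{proof}
Suppose first that $L\cap\ft=N_\C$, so that $L$ is real. By Proposition~\ref{prop:haar}, $m(Z)$ is bounded away from zero. By (O1), so is the volume of
$$\{v\in P[1]:\ \exp(\xi+l+v)\in Z\text{ for some }\xi\in N,\ l\in(L\cap\fk)[1]\}.$$
If the assertion failed, there would be varieties $Z_\nu$ with $\mu_{Z_\nu}(O_\nu(x))<1/\nu$ for all $x\in\exp N$. By Lemma~\ref{lem:select}, along a subsequence, a definable choice of $\exp\xi$ has bounded oscillation on a fixed ball of $P$. This ball lies in $\Pi_R(Z_\nu,x_\nu)$ for a fixed $R$ and some $x_\nu\in\exp N$, which is a contradiction.

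Suppose now that $L\cap\ft\neq N_\C$. We use induction on $\dim G$. We first claim that, for a given $Z$, there is $R_0$ such that $\mu_Z(O_{R_0}(x))$ does not tend to $0$ as $x\to\infty$ in $\exp N$.

Let $\lambda_1,\dots,\lambda_p$ be independent real linear forms on $\fn$ defining $N$, viewed as functions on $G$ through $\Log$. Since $L$ is split and $L\cap\ft\subsetneq N_\C$, we can write
$$\Omega=\partial\beta\wedge\partial\lambda_1\wedge\dots\wedge\partial\lambda_p\wedge\Omega',$$
where $\beta$ is a complex-valued linear function of $\Log$ and $\Omega'$ is invariant. Choose $\psi=\psi(\lambda_1,\dots,\lambda_p)\geq0$, smooth and compactly supported in these variables, with $\int\psi\,d\mu_Z>0$. Comparing types on $Z$ gives
$$\psi\,\Omega\wedge\bar\Omega=\pm\,d\Theta,\qquad\Theta=\bar\beta\,\psi\,\Omega\wedge d\lambda_1\wedge\dots\wedge d\lambda_p\wedge\bar\Omega'.$$
Choose $R_0$ so that the boxes $O_{R_0}(x)$, for $x$ in a lattice of $\exp N$, cover the support of $\psi$.

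If the claim fails, the supremum $\varrho(x)$ of the radii of balls in $\Pi_{R_0}(Z,x)$ tends to $0$ at infinity in $\exp N$. As $\varrho$ is definable, polynomial boundedness gives $\varrho(x)=O(e^{-\epsilon|\Log x|})$ for some $\epsilon>0$. By (O2) the same bound holds for $\mu_Z(O_{R_0}(x))$. The volume of $Z\cap O_{R_0}(x)$ is bounded, so the Cauchy--Schwarz inequality shows that the integral of $|\Theta|$ over it is $O\big((1+|\Log x|)e^{-\epsilon|\Log x|/2}\big)$. Thus $\Theta$ is integrable on $Z$. Stokes' theorem with the cut-offs $\chi_\rho$ now gives $\int\psi\,d\mu_Z=0$. This contradiction proves the claim.

Hence there are $x_\nu\to\infty$ in $\exp N$ such that $Z-x_\nu$ converges to a variety with a component $Z'$ transverse to $L$. By Lemma~\ref{lem:stab}, the identity component $B$ of the stabiliser of $Z'$ is non-zero, and clearly $\fb\cap L=0$. Only finitely many $B$ occur for a given $d$, because $\fb$ is a constructible function of $Z'$ with countably many values. The varieties $Z'/B$ therefore have bounded degree, and the induction hypothesis applies to them and to the images of $L$ and $N$. Locally $\mu_{Z'}$ is the product of $\mu_{Z'/B}$ and a Haar measure on $B$. We get $\mu_{Z'}(O_R(x))\geq2c$ for some $x\in\exp N$, with $R$ and $c$ independent of $Z$. Then $\mu_Z(O_R(x+x_\nu))\geq c$ for all large $\nu$.
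\end{proof}

\section{The Graded Setting}\label{sec:graded}

We now reduce an arbitrary subspace to split ones. Consider a filtration
$$G=B_0\supseteq B_1\supseteq\dots\supseteq B_s=0$$
by algebraic subgroups, with repetitions allowed, and put $B_j=0$ for $j>s$. Let $G_j=B_j/B_{j+1}$, with Lie algebra $\fg_j=\ft_j\oplus\fm_j$. We also use the shifted filtration
$$E_{-1}=\fg,\qquad E_j=\ft(B_j)\oplus\fm(B_{j+1})\quad(j\geq0),$$
for which $E_j/E_{j+1}=\ft_j\oplus\fm_{j+1}$, where $\ft_{-1}=0$. The two filtrations have the same total graded space $\gr\fg=\bigoplus\fg_j$. A subspace $U\subseteq\fg$ thus defines two subspaces of $\gr\fg$, both of dimension $\dim U$:
$$\gr U=\bigoplus_j\gr_jU,\quad \gr_jU=\frac{U\cap\fb_j}{U\cap\fb_{j+1}},\qquad\text{and}\qquad\ini U=\bigoplus_j\frac{U\cap E_j}{U\cap E_{j+1}}.$$
They coincide when $U$ is split, and in particular when it is the Lie algebra of an algebraic subgroup.

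\begin{proposition}\label{prop:filtration}
Let $W$ be irreducible and transverse to $L$, with $\dim W=\codim L$. There are a filtration and general points $x_j\in W$ such that the spaces $V_j=\gr_jT_{x_j}W$ satisfy
$$\gr\fg=\ini L\oplus\bigoplus_jV_j.$$
\end{proposition}

\begin{proof}
Let $V=T_xW$ at a general point $x$ with $V\oplus L=\fg$. To a filtration attach the integer
$$\Delta=\sum_{j\geq0}\big(\dim(V\cap\fb_j)+\dim(L\cap E_j)-\dim E_j\big).$$
Since $V\cap L=0$ and $\fb_j/E_j=\fm_j$, the $j$-th term is at most $\dim\fm_j$. So $\Delta\leq\dim\fm$, and we can choose a filtration with $\Delta$ maximal.

Given algebraic subgroups $C_j\subseteq G_j$, put $B_0'=G$ and let $B'_{j+1}\subseteq B_j$ be the preimage of $C_j$. This is a filtration with $E'_j/E_j=\ft(C_{j-1})\oplus\fm(C_j)$. Therefore
\begin{equation}\label{eq:optimal}
\delta\Big(\gr V,\ini L;\prod C_j\Big)=\Delta'-\Delta\leq0.
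\end{equation}

Let $F_j$ be the component through $x$ of $W\cap(x+B_j)$, and let $W_j$ be the closure of the image of $F_j-x$ in $G_j$. Choose $(x_j)\in\prod F_j$ outside a suitable countable union of proper subvarieties. Then each $x_j$ is general in $W$, and $V'=\bigoplus V_j$ is the tangent space of $\prod W_j$ at a general point where $\dim(V'+\ini L)$ is maximal. By Lemma~\ref{lem:rotund} it suffices to prove that $\delta(C):=\delta(V',\ini L;C)\leq0$ for all algebraic subgroups $C\subseteq\prod G_j$. For products this is \eqref{eq:optimal}, since $\dim(\gr_jT_yW\cap\fc_j)$ is the same at all general points $y$.

The function $\delta$ is supermodular, so there is a unique largest subgroup $C$ at which it is maximal. Let $\theta$ be multiplication by $2^j$ on $G_j$. Let $\sigma$ be the linear map which is $1$ on all $\ft_j$ and $2$ on all $\fm_j$. Then $\theta V'=V'$ and $\theta(\ini L)=\sigma(\ini L)$, while $\sigma$ preserves the Lie algebra of every algebraic subgroup. Hence $\delta$ is invariant under $\theta$, and $\theta C=C$. The $\fg_j$ are the eigenspaces of $\theta$, so $C$ is a product, and $\delta(C)\leq0$.
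\end{proof}

\begin{lemma}\label{lem:level}
Let $U_j\subseteq\fg_j$ be subspaces with $\gr\fg=\ini L\oplus\bigoplus U_j$. Let $N\subseteq\fn$ contain $\Log L$, put $N_i=\gr_iN$, and set
$$M_i=\fg_i\cap\Big(\ini L+\sum_{j\neq i}U_j\Big).$$
Then $M_i$ is a split complement of $U_i$ in $\fg_i$, and $\Log M_i\subseteq N_i$. The hypothesis is preserved if $U_i$ is replaced by any other complement of $M_i$. Moreover,
$$\dim(M_i\cap\ft_i)=\dim(L\cap E_i)+\sum_{j>i}\dim U_j-\dim\fb_{i+1}.$$
\end{lemma}

\begin{proof}
The space $A=\ini L+\sum_{j\neq i}U_j$ is a complement of $U_i$ in $\gr\fg$, which gives the statements on complements. A vector of $M_i$ is the $\fg_i$-component of a vector of $\ini L$, so its image under $\Log$ lies in $N_i$. Finally, $A=A^-\oplus A^+$ is compatible with the decomposition
$$\gr\fg=\Big(\bigoplus_{j<i}\fg_j\oplus\fm_i\Big)\oplus\Big(\ft_i\oplus\bigoplus_{j>i}\fg_j\Big),$$
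with $A^+=\ini(L\cap E_i)\oplus\bigoplus_{j>i}U_j$. So $M_i$ is split, and $M_i\cap\ft_i=A^+\cap\ft_i$. As $A+\fg_i=\gr\fg$, the space $A^++\ft_i$ is the whole second summand. The formula follows.
\end{proof}

\section{A Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The hypotheses of Theorem~\ref{thm:main} are preserved when $W$ is translated or replaced by a dense open subset. It is therefore enough to prove the following. Two statements used on the way are proved in Subsections~\ref{sec:leaves} and~\ref{sec:limit}.

\begin{theorem}\label{thm:nonempty}
Under the hypotheses of Theorem~\ref{thm:main}, $W\cap\Gamma\neq\varnothing$.
\end{theorem}

\begin{proof}
We use induction on $\dim G$, the case $G=0$ being trivial.

\medskip
\emph{Step 1. Reductions.} Replacing $L$ by a subspace and $W$ by an open subset, we may assume that $W$ is smooth and that $T_xW\oplus L=\fg$ everywhere. The hypotheses pass to quotients. So, by induction,
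\begin{equation}\label{eq:quotient}
W\cap(\Gamma+B)\neq\varnothing\quad\text{for every algebraic subgroup }B\neq0.
\end{equation}
Fix a filtration and points $x_j$ as in Proposition~\ref{prop:filtration}. Let $N$ be the real span of $\Log\Gamma$, put $N_i=\gr_iN$, and let $V$ be the tangent space of $W$ at a general point. Put
$$e_i=\dim(L\cap E_i)+\dim(V\cap\fb_{i+1})-\dim\fb_{i+1}.$$
By Lemma~\ref{lem:level}, $e_i\leq\dim_\R N_i$. We say that we are in the \emph{recurrent case} if equality holds for all $i$.

\medskip
\emph{Step 2. The structure of the recurrent case.} Put $L_i=\gr_iL$. The image of $L\cap E_i$ in $\fg_i$ is $L_i\cap\ft_i$, so
$$e_i=\dim(L_i\cap\ft_i)+\delta(V,L;B_{i+1}).$$
The last term is non-positive, and the projection of $L_i$ to $\ft_i$ lies in $(N_i)_\C$. In the recurrent case it follows that $\delta(V,L;B_{i+1})=0$ and $L_i\cap\ft_i=(N_i)_\C$. Since $\dim(T_xW\cap\fb_i)$ is smallest at general points, we obtain, for all $i$ and all $x\in W$,
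\begin{equation}\label{eq:recurrent}
L_i\text{ is real},\qquad\Log L_i=N_i,\qquad\fb_i=(T_xW\cap\fb_i)\oplus(L\cap\fb_i).
\end{equation}

\medskip
\emph{Step 3. The conclusion in the recurrent case.} Let $B$ be the last non-zero term of the filtration, so that $L'=L\cap\fb$ is real.

Suppose that $L'\neq0$, and let $B'\subseteq B$ be the Zariski closure of $\exp L'$. By \eqref{eq:quotient} there is $\gamma\in\Gamma$ with $F=(W-\gamma)\cap B'\neq\varnothing$. By \eqref{eq:recurrent} we have $\fb'=(T_xW\cap\fb')\oplus L'$ at every $x\in W$. Hence $F$ is smooth, with tangent spaces complementary to $L'$ in $\fb'$. Proposition~\ref{prop:realcase}, applied in $B'$, gives a point of $F\cap\exp L'$, and so a point of $W\cap\Gamma$.

Suppose that $L'=0$. Then $\fb\subseteq T_xW$, so $\overline W$ is invariant under $B$. By \eqref{eq:quotient}, $\Gamma$ contains a smooth point of $\overline W$ at which $\overline W$ is transverse to $L$. Proposition~\ref{prop:leaves} below then shows that $\Gamma$ meets $W$ itself.

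\medskip
\emph{Step 4. A limit variety.} Assume from now on that $e_i<\dim_\R N_i$ for some $i$. Proposition~\ref{prop:limit} below provides an algebraic subgroup $S$, points $\gamma_\nu\in\Gamma$, a ball $\BB$ of complex dimension $e=\dim S-\dim(L\cap\fs)$, and holomorphic maps $\phi_\nu:\BB\to G$ converging uniformly to an embedding $\phi:\BB\to S$. With $\fh=L+\fs$, they have the following properties.
\begin{itemize}
\item[(i)] $\Gamma\cap S$ is Zariski dense in $S$, and $\phi(\BB)$ generates $S$.
\item[(ii)] $\gamma_\nu+\phi_\nu(\BB)$ is a Zariski dense subset of $\overline W$, and $\phi_\nu(\BB)\subseteq S+\exp\fh[\epsilon_\nu]$ with $\epsilon_\nu\to0$.
\item[(iii)] $\delta(T_y\phi(\BB),L\cap\fs;C)\leq0$ for every algebraic subgroup $C\subseteq S$ and generic $y\in\phi(\BB)$.
\item[(iv)] If $S=G$, then $\gamma_\nu\to\infty$.
\end{itemize}

For a small fixed $\epsilon$, the set $\mathcal N=S+\exp\fh[\epsilon]$ is a submanifold with tangent space $\fh$. By transversality, $(W-\gamma_\nu)\cap\mathcal N$ is a manifold of dimension $\dim\fh/L=e$. Let $X_\nu$ be its closure in $\mathcal N$, and put $Y_\nu=X_\nu\setminus(W-\gamma_\nu)$. These are analytic sets from a definable family. The first has pure dimension $e$, and the second has smaller dimension.

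By (O1) and Bishop's theorem we may assume that they converge to analytic sets $X_\infty$ and $Y_\infty$, with $X_\infty$ of pure dimension $e$ and $\dim Y_\infty<e$. By (O3), applied in a compactification, the limits are definable. By (O4), the intersections of $S$ with $X_\infty$, with $\operatorname{Sing}X_\infty$ and with $Y_\infty$ are algebraic.

By (ii), $\phi(\BB)$ lies in $X_\infty\cap S$. So its Zariski closure $W'$ has dimension $e$, and is a component of $X_\infty$. It generates $S$ by (i), and it is transverse to $L\cap\fs$ in $S$ by (iii) and Lemma~\ref{lem:rotund}. Let $W''\subseteq W'$ be the dense Zariski open set of points which are smooth on $X_\infty$, lie outside $Y_\infty$, and at which this transversality holds.

\medskip
\emph{Step 5. Solving on the limit and lifting.} We claim that $W''$ meets $\Gamma$. If $S\neq G$, this is the induction hypothesis for $S$ and $\Gamma\cap S$. If $S=G$, then $X_\nu=\overline W-\gamma_\nu$ and $Y_\nu=(\overline W\setminus W)-\gamma_\nu$, and we may assume that their components converge in the Chow variety. By (iv) and Lemma~\ref{lem:stab}, $X_\infty$ and $Y_\infty$ are invariant under a non-zero algebraic subgroup $B$, and hence so is $W''$. The claim follows from the induction hypothesis in $G/B$.

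Let $x\in W''\cap\Gamma$. The map $x+\exp h\mapsto h\bmod L$, from a neighbourhood of $x$ in $\mathcal N$ to $\fh/L\simeq\C^e$, has an isolated zero at $x$ on $X_\infty$. By persistence of intersections there are points $y_\nu\in X_\nu\cap(x+\exp L)$ tending to $x$. For large $\nu$ they lie outside $Y_\nu$, and then $y_\nu+\gamma_\nu\in W\cap\Gamma$.
\end{proof}

\subsection{Density of the Leaves}\label{sec:leaves}
We keep the notation of Steps 1 and 2.

\begin{proposition}\label{prop:leaves}
Assume \eqref{eq:recurrent}, and let $x\in\Gamma$ be a smooth point of $\overline W$ with $T_x\overline W\oplus L=\fg$. Then $W\cap\Gamma\neq\varnothing$.
\end{proposition}

\begin{proof}
By descending induction, \eqref{eq:recurrent} gives $\Log(L\cap\fb_i)=N\cap\fb_i$. This has two consequences. First, $L\cap\fb_i\cap\fk$ maps onto the kernel of $\Log$ in $L_i$. Secondly, $\Log L=N$, so the Euclidean closure $H$ of $\Gamma$ equals $\exp L+H_0$, where $H_0=H\cap K$. Thus $H$ has finitely many components. If $\fh$ is the complex span of $\Lie H$, then $\exp\fh$ is Zariski dense.

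The map $x+\exp v\mapsto v\bmod L$ is a chart of $\overline W$ at $x$. Let $X$ and $\Sigma$ be the small submanifolds corresponding to $\fh/L$ and $\Lie H/L$. Then $\Sigma\subseteq H$, and a holomorphic function on $X$ vanishing on $\Sigma$ is zero. If $X$ is Zariski dense in $\overline W$, then $\Sigma$ meets $W$, and \eqref{eq:open} finishes the proof.

The direct sum in \eqref{eq:recurrent} holds at all points of the chart, for the same reason as on $W$. It gives
\begin{equation}\label{eq:leaf}
\fh\cap\fb_i=(TX\cap\fb_i)\oplus(L\cap\fb_i),
\end{equation}
and $\dim W_{B_i}=\codim(L+\fb_i)$. So the image $X_i$ of $X$ in $G/B_i$ is a manifold of dimension $\dim W_{B_i}-\codim(\fh+\fb_i)$. We show by induction on $i$ that $X_i$ is Zariski dense in $W_{B_i}$. The case $i=0$ is trivial.

Assume this for $i$, and let $C/B_{i+1}$ be the group generated by $X_{i+1}$. The variety $W_{B_i}$ generates $G/B_i$, so by Corollary~\ref{cor:ax}(b) the tangent spaces of $X$ span $\fh$ modulo $\fh\cap\fb_i$. They lie in $\fc$, and so \eqref{eq:leaf} gives $\fh\subseteq\fc+(L\cap\fb_i)$. Apply Lemma~\ref{lem:real}(b) in $G/B_{i+1}$ to the real subspace $L_i$ and to the images of $\fh$ and $H_0$. We get $\fc+\fh=\fg$. By Theorem~\ref{thm:ax}, the Zariski closure of $X_{i+1}$ has dimension at least
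$$\dim X_{i+1}+\codim(\fh+\fb_{i+1})=\dim W_{B_{i+1}}.\qedhere$$
\end{proof}

\subsection{Construction of the Limit}\label{sec:limit}
We keep the notation of Step 1.

\begin{proposition}\label{prop:limit}
If $e_i<\dim_\R N_i$ for some $i$, then there are $S$, $\gamma_\nu$ and $\phi_\nu$ as in Step 4.
\end{proposition}

We build the maps one level at a time, passing to subsequences and to smaller balls without comment. For an algebraic subgroup $S$, let $S_j$ be the identity component of $S\cap B_j$.

\begin{definition}
A \emph{stage of level $i$} consists of an algebraic subgroup $S$, points $\gamma_\nu\in\Gamma$, subspaces $U_j\subseteq\gr_j\fs$, a complex ball $\BB$, and holomorphic maps $\phi_\nu:\BB\to G/S_i$ from a definable family, converging uniformly to an embedding $\phi:\BB\to S/S_i$. With $\fh=L+\fs$, we require the following.
\begin{itemize}
\item[(a)] $\Gamma\cap S$ is Zariski dense in $S$, and $\exp\fh$ is Zariski dense in $G$.
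\item[(b)] $\phi_\nu(\BB)\subseteq(S+\exp\fh[\epsilon_\nu])/S_i$ with $\epsilon_\nu\to0$.
\item[(c)] $\gamma_\nu+\phi_\nu(\BB)$ is a Zariski dense subset of $W_{S_i}$.
\item[(d)] $\gr\fs=\ini(L\cap\fs)\oplus\bigoplus_jU_j$, and $U_j=\gr_j(T_{x_j}W\cap\fs)$ for $j\geq i$.
\item[(e)] $\dim\BB=\sum_{j<i}\dim U_j$. For every algebraic subgroup $C\subseteq S$, the kernel of the differential of $\BB\to S/(C+S_i)$ has dimension at most $\sum_{j<i}\dim(U_j\cap\gr_j\fc)$ at a generic point.
\end{itemize}
The stage is \emph{generating} if $\phi(\BB)$ generates $S/S_i$.
\end{definition}

Since the $x_j$ are general, $\sum_{j\geq i}\dim U_j=\dim W-\dim W_{S_i}$. So (d) and (e) alone imply
\begin{equation}\label{eq:dimension}
\dim\BB=\dim W_{S_i}-\codim\fh.
\end{equation}

\begin{lemma}\label{lem:up}
A generating stage of level $i<s$ yields a stage of level $i+1$ with the same $S$, whose limit map generates $S/S_i$ after projection. The $\gamma_\nu$ change by amounts bounded modulo $B_i$. If $S=G$ and $e_i<\dim_\R N_i$, then the new $\gamma_\nu$ can be made to tend to infinity modulo $B_{i+1}$.
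\end{lemma}

\begin{proof}
Let $N^S$ be the real span of $\Log(\Gamma\cap S)$. Apply Lemma~\ref{lem:level} to $S$ with the filtration $S_j$, the subspace $L\cap\fs$ and $N^S$. We obtain a split complement $M$ of $U_i$ in the Lie algebra of $G'=S_i/S_{i+1}$, with $\Log M\subseteq N'=\gr_iN^S$.

Using logarithms and a linear section, lift the $\phi_\nu$ to convergent holomorphic maps $\tilde\phi_\nu:\BB\to G/S_{i+1}$. The varieties
$$Z_{\nu,b}=\{g\in G':\ \gamma_\nu+\tilde\phi_\nu(b)+g\in W_{S_{i+1}}\},\qquad b\in\BB,$$
are translates of fibres of $W_{S_{i+1}}\to W_{S_i}$, and have bounded degree. By (d), the space $\gr_i(T_xW\cap\fs)$ is complementary to $M$ for $x=x_i$, and hence on a dense Zariski open subset of $W$. So over a dense Zariski open subset of $W_{S_i}$ the fibres have pure dimension $\dim U_i$ and have a component transverse to $M$. By (c), this applies to $Z_{\nu,b}$ for all $b$ outside a proper analytic subset, which we discard.

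Apply Proposition~\ref{prop:mass} to $G'$, $M$ and $N'$, with $P=U_i$. Together with (O2), it gives $R,c>0$ and definable points $g_\nu(b)\in\exp N'$ such that $\Pi_R(Z_{\nu,b},g_\nu(b))$ contains a ball of radius $c$. If $S=G$ and $e_i<\dim_\R N_i$, then $M\cap\ft_i\neq N'_\C$ by Lemma~\ref{lem:level}. In that case we can also require $|\Log g_\nu(b)|\geq\nu+|\Log\gamma_\nu|$.

By Lemma~\ref{lem:select}, on a smaller ball $g_\nu(b)$ stays within bounded distance of a point $g_\nu\in\exp N'$. After enlarging $R$, the set of pairs $(b,v)$ with $v\in\Pi_R(Z_{\nu,b},g_\nu)$ has volume bounded away from zero. On this set choose definably $l_\nu(b,v)\in M[R]$ with
$$g_\nu+\exp(v+l_\nu(b,v))\in Z_{\nu,b}.$$
By Lemma~\ref{lem:select} again, the $l_\nu$ are $C^1$ on a fixed ball $\BB'$ of complex dimension $\dim\BB+\dim U_i$. The graph of $l_\nu$ lies in a complex analytic set of that dimension. So its tangent spaces are complex on a dense set, and $l_\nu$ is holomorphic. By Montel's theorem we may assume that the $l_\nu$ converge.

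The group $\Log(\Gamma\cap S)$ is cocompact in $N^S$. So there are $\gamma'_\nu\in\Gamma\cap S$ with $g_\nu-\gamma'_\nu$ bounded in $S/S_{i+1}$, and we may assume that this sequence converges. Replace $\gamma_\nu$ by $\gamma_\nu+\gamma'_\nu$, and put
$$\phi'_\nu(b,v)=\tilde\phi_\nu(b)+(g_\nu-\gamma'_\nu)+\exp(v+l_\nu(b,v)).$$
Modulo $S_i$, the limit $\phi'$ is a translate of $\phi(b)$. Its derivative in $v$ maps onto a complement of $M$. So $\phi'$ is an embedding on a smaller ball. Replace $U_i$ by the image of this derivative at the centre.

Conditions (a) and (b) are unchanged, and (d) holds by Lemma~\ref{lem:level}. For (c), the new image projects to a Zariski dense subset of $W_{S_i}$, with fibres of dimension $\dim W_{S_{i+1}}-\dim W_{S_i}$. For (e), the kernel for $\phi'$ maps to the kernel for $\phi$. The vectors sent to zero are those in the $v$-direction whose image lies in $\gr_i\fc$, and at a generic point they form a space of dimension at most $\dim(U_i\cap\gr_i\fc)$.
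\end{proof}

The second lemma is where the obstruction described in the introduction is removed.

\begin{lemma}\label{lem:generate}
Consider a stage of level $i+1$ whose limit map generates $S/S_i$ after projection. It yields a generating stage of level $i+1$ for a subgroup $S''\subseteq S$. The $\gamma_\nu$ change by a constant.
\end{lemma}

\begin{proof}
Let $S'/S_{i+1}$ be the group generated by $\phi(\BB)$, so that $S'+S_i=S$. Let $S''$ be the identity component of the Zariski closure of $\Gamma\cap S'$. Then $\Gamma\cap S''$ is Zariski dense in $S''$, and $L\cap\fs'=L\cap\fs''$. Write $L_S=L\cap\fs$, $U=\bigoplus U_j$ and $\fh''=L+\fs''$.

Condition (e) for $C=S'$ gives $U\subseteq\gr\fs'$. So (d) gives $\ini L_S+\gr\fs'=\gr\fs$, which means that
$$\fs\cap E_j=(L_S\cap E_j)+(\fs'\cap E_j)+(\fs\cap E_{j+1})\quad\text{for all }j.$$
Using all $j$ we get the first relation below. Using $j=i$ and $S'+S_i=S$ we get the second:
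\begin{equation}\label{eq:span}
\fs=L_S+\fs',\qquad\ft(S)\subseteq L_S+\ft(S')+\fs_{i+1}.
\end{equation}
In particular $\Gamma\cap S=\exp L_S+(\Gamma\cap S')$. So $\exp\fh''$ contains a subgroup of finite index in $\Gamma\cap S$. Its Zariski closure contains $S$ and $\exp L$, and is therefore $G$. This proves (a) for $S''$.

\smallskip
\emph{We claim that $S''+S_{i+1}=S'$.} Otherwise there is a surjective algebraic homomorphism $\chi:S'\to Q$ which kills $\Gamma\cap S'$ and $S_{i+1}$, where $Q$ is $\C^*$ or a non-zero abelian variety. We have $S=S'+\exp L_S$ and $S'\cap\exp L_S\subseteq\Gamma\cap S'$. So $\chi$ extends to a holomorphic homomorphism on $S$ which kills $\exp L_S$, and hence kills $\Gamma\cap S$.

If $Q=\C^*$, then $d\chi$ vanishes on $\fm(S)$, and $\chi$ restricts to a character of the maximal torus. If $Q$ is abelian, then $d\chi$ vanishes on $\ft(S)$ by \eqref{eq:span}. In both cases $\ker d\chi$ is real, and the identity component of $\ker\chi$ is algebraic by Lemma~\ref{lem:real}(a). The quotient of $S$ by it is $\C^*$ in the first case and compact in the second, so $\ker\chi$ has finitely many components. Thus $\Gamma\cap S$ is not Zariski dense in $S$, contrary to (a). The claim is proved.

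\smallskip
\emph{The subspaces.} By the claim, $\gr_j\fs''=\gr_j\fs'$ for $j\leq i$. By \eqref{eq:span} and a count of dimensions, $\gr\fs'=\ini(L\cap\fs')\oplus U$. As $L\cap\fs'\subseteq\fs''$, it follows that
\begin{equation}\label{eq:cut}
\gr\fs'=\gr\fs''+U,\qquad\gr\fs''=\ini(L\cap\fs'')\oplus\bigoplus_jU''_j,\quad\text{where }U''_j=U_j\cap\gr_j\fs''.
\end{equation}
For $j\leq i$ we have $U_j''=U_j$. For $j>i$, the first equality says that
$$\fs_j=(T_xW\cap\fs_j)+\fs''_j+\fs_{j+1}$$
at $x=x_j$. This depends only on the dimensions of the intersections of $T_xW$ with $\fs_j$ and with $\fs_j''+\fs_{j+1}$, so it holds at every general point. By descending induction,
\begin{equation}\label{eq:dominant}
\fs_j=(T_xW\cap\fs_j)+\fs''_j\qquad\text{for $j>i$ and general $x$.}
\end{equation}
Hence, for $j>i$, the space $\gr_j(T_{x_j}W\cap\fs'')$ has codimension $\dim\gr_j\fs-\dim\gr_j\fs''$ in $U_j$. It is contained in $U''_j$, which has the same codimension by \eqref{eq:cut}. So the two are equal, and (d) holds for $S''$.

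\smallskip
\emph{The maps.} By \eqref{eq:span} we can translate the $\phi_\nu$ by a fixed element of $\exp L_S$, and the $\gamma_\nu$ by its negative, so that $\phi(\BB)\subseteq S'/S_{i+1}$. Since $\fh=L+\fs'$, condition (b) allows us to write
$$\phi_\nu=\psi_\nu+\exp\lambda_\nu,$$
with holomorphic maps $\psi_\nu:\BB\to S'/S_{i+1}$ and $\lambda_\nu:\BB\to L$, where $\lambda_\nu\to0$. By the claim, $S''/S''_{i+1}\to S'/S_{i+1}$ is an isogeny. Lift the $\psi_\nu$ through it to convergent maps $\psi''_\nu$, and put
$$\phi''_\nu=\psi''_\nu+\exp\lambda_\nu:\ \BB\longrightarrow G/S''_{i+1}.$$
These maps lift the $\phi_\nu$, belong to a definable family, and satisfy (b). Their limit is a lift of $\phi$ through the isogeny. So it generates $S''/S''_{i+1}$ and satisfies (e).

It remains to prove (c). Put $X=\gamma_\nu+\phi_\nu(\BB)$ and $X''=\gamma_\nu+\phi''_\nu(\BB)$. By \eqref{eq:dominant} for $j=i+1$, the variety $W_{S''_{i+1}}$ is the full preimage of $W_{S_{i+1}}$, so it contains $X''$. Let $C/S''_{i+1}$ be the group generated by $X''$. By (c) and \eqref{eq:dimension} for the given stage, Corollary~\ref{cor:ax}(b) shows that the tangent spaces of $X$ span $\fh/\fs_{i+1}$. They are the images of those of $X''$, so $\fh=(\fc\cap\fh'')+\fs_{i+1}$. Now $\fh''\cap\fs'=\fs''$, and therefore $\fh''\cap\fs_{i+1}=\fs''_{i+1}\subseteq\fc$. It follows that $\fh''\subseteq\fc$, and $C=G$ by (a). By Theorem~\ref{thm:ax} and \eqref{eq:dimension} for $S''$, the Zariski closure of $X''$ has dimension at least
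$$\dim\BB+\codim\fh''=\dim W_{S''_{i+1}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By Proposition~\ref{prop:filtration}, we get a generating stage of level $0$ by taking $S=G$, $\gamma_\nu=0$, $U_j=V_j$ and $\BB$ a point. Applying Lemmas~\ref{lem:up} and~\ref{lem:generate} alternately, we reach a generating stage of level $s$. It satisfies (i) and (ii), and $\BB$ has the required dimension. For (iii), conditions (d) and (e) give, with $U=\bigoplus U_j$,
$$\dim(T_y\phi(\BB)\cap\fc)+\dim(L\cap\fc)\leq\dim(U\cap\gr\fc)+\dim\big(\ini(L\cap\fs)\cap\gr\fc\big)\leq\dim\fc.$$
If $S=G$ at the end, then $S=G$ throughout. At a level with $e_i<\dim_\R N_i$ we have then made $\gamma_\nu$ tend to infinity modulo $B_{i+1}$, and all later changes are bounded modulo $B_{i+1}$. This proves (iv).
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Exponential-Algebraic Closedness}

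\begin{proof}[Proof of Theorem~\ref{thm:eac}]
Write $L=z+L'$ with $L'$ linear. Freeness says that $\Gamma=\exp L'$ is Zariski dense and that $W$ generates $G$. By Lemma~\ref{lem:rotund}, rotundity says that $W$ is transverse to $L'$. By Theorem~\ref{thm:main}, the set $\exp L=\exp z+\Gamma$ meets $W$ in a Zariski dense subset. Every $l\in L$ with $\exp l\in W$ gives a point of $L\times W$ on the graph.
\end{proof}

\subsection{Subvarieties That Do Not Generate}\label{sec:sharp}
The freedom in the choice of $\Gamma$ gives a complete answer for such varieties too.

\begin{theorem}
Let $L\subseteq\fg$ be any complex subspace. Let $W$ be an irreducible subvariety transverse to $L$, and let $C$ be the group it generates. Then $W\cap\exp L$ is Zariski dense in $W$ if and only if $C\cap\exp L$ is Zariski dense in $C$.
\end{theorem}

\begin{proof}
Transversality gives $L+\fc=\fg$. After a translation by an element of $\exp L$ we may assume that $W\subseteq C$. If $W\cap\exp L$ is dense in $W$, then the Zariski closure of the group $C\cap\exp L$ contains $W$, so it is $C$. For the converse, note that $W$ is transverse to $L\cap\fc$ in $C$, and apply Theorem~\ref{thm:main} in $C$ with $\Gamma=C\cap\exp L$.
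\end{proof}

In the example of the introduction, $C=\{1\}\times E$ and $C\cap\exp L$ is trivial.

\subsection{Integrals of Logarithmic Forms}\label{sec:integrals}

\begin{proof}[Proof of Theorem~\ref{thm:integrals}]
If $f$ is a morphism violating (b), then all end points for $a=0$ lie in the fibre of $f$ through $x_0$. So (a) implies (b).

Assume (b), and let $\alpha:X\to G$ be the quasi-Albanese map \cite{Iit}, with $\alpha(x_0)=0$. It identifies $\fg^*$ with the space of logarithmic forms on $X$, and it is surjective on first integral homology. In particular $\alpha(X)$ generates $G$. Let $L\subseteq\fg$ be the common kernel of the $\omega_j$. If $\exp L$ lay in a proper algebraic subgroup $C$, then $X\to G/C$ would violate (b). So $\exp L$ is Zariski dense. The closure of $\alpha(X)$ is transverse to $L$, because $\omega_1\wedge\dots\wedge\omega_k\neq0$.

Given $a\in\C^k$, choose $z\in\fg$ with $\omega_j(z)=a_j$. Let $X'\subseteq X$ be a dense Zariski open set. Theorem~\ref{thm:main}, applied to a dense locally closed subset of $\alpha(X')$, gives $x\in X'$ with $\alpha(x)\in\exp(z+L)$. The image under $\alpha$ of a path from $x_0$ to $x$ lifts to a path in $\fg$ from $0$ to a point of $z+L$, up to a period. Adding a loop at $x_0$ removes the period. The integrals of the $\omega_j$ along the resulting path are the $a_j$.
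\end{proof}

\begin{thebibliography}{AKM23}

\bibitem[AKM23]{AKM} V. Aslanyan, J. Kirby and V. Mantova, \emph{A geometric approach to some systems of exponential equations}, Int. Math. Res. Not. (2023), no. 5, 4046--4081.

\bibitem[Ax72]{Ax} J. Ax, \emph{Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups}, Amer. J. Math. \textbf{94} (1972), 1195--1204.

\bibitem[BK18]{BK} M. Bays and J. Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory \textbf{12} (2018), 493--549.

\bibitem[BM17]{BM} W. D. Brownawell and D. W. Masser, \emph{Zero estimates with moving targets}, J. Lond. Math. Soc. (2) \textbf{95} (2017), 441--454.

\bibitem[Chi89]{Chi} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem[vdD98]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

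\bibitem[Gal23]{Gal23} F. P. Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. (N.S.) \textbf{29} (2023); arXiv:2203.13767.

\bibitem[Gal24]{Gal24} F. P. Gallinaro, \emph{On some systems of equations in abelian varieties}, Int. Math. Res. Not. (2024); arXiv:2206.14074.

\bibitem[Hir19]{Hir} H. Hirai, \emph{Computing the degree of determinants via discrete convex optimization on Euclidean buildings}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 523--557.

\bibitem[Iit76]{Iit} S. Iitaka, \emph{Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 525--544.

\bibitem[Kir19]{Kir} J. Kirby, \emph{Blurred complex exponentiation}, Selecta Math. (N.S.) \textbf{25} (2019); arXiv:1705.04574.

\bibitem[LS04]{LS} J.-M. Lion and P. Speissegger, \emph{A geometric proof of the definability of Hausdorff limits}, Selecta Math. (N.S.) \textbf{10} (2004), 377--390.

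\bibitem[MM24]{MM} V. Mantova and D. Masser, \emph{Polynomial-exponential equations: some new cases of solvability}, Proc. Lond. Math. Soc. (3) \textbf{129} (2024).

\bibitem[Mil94]{Mil} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic \textbf{68} (1994), 79--94.

\bibitem[PS09]{PS} Y. Peterzil and S. Starchenko, \emph{Complex analytic geometry and analytic-geometric categories}, J. Reine Angew. Math. \textbf{626} (2009), 39--74.

\bibitem[YC04]{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem[Zil02]{Zil02} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. Lond. Math. Soc. (2) \textbf{65} (2002), 27--44.

\bibitem[Zil05]{Zil05} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic \textbf{132} (2005), 67--95.

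\end{thebibliography}
\end{document}
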